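\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbf F}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\LL}{\mathrm L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\DD}[1]{\textup{(D$_{#1}$)}}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
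\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A sharp comparison of admissibility criteria for Cauchy fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cauchy fluxes, precise majorant, Minkowski content, lower density, finite perimeter}
\subjclass[2020]{28A75, 49Q15, 74A10}

\begin{document}

\begin{abstract}
Irving and Sharif showed that, on surfaces with a uniform lower density bound, \v{S}ilhav\'y's precise majorant of a field controls its Minkowski-type averages, up to a constant depending on the surface. For fields in $\LL^p$ and every $1\le p\le\infty$, we characterize the bounded open sets of finite perimeter, and the compact rectifiable surfaces, on which such an estimate holds. Whenever it holds, the optimal constant is $1$. The criterion is the uniform lower density condition for $p=1$, and equality of Minkowski content and surface area for $p=\infty$. We also identify the limit of the averages on almost all bodies satisfying the criterion, and show that $\LL\log\LL$ is the exact threshold for convergence without subsequences.
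\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of admissibility}
Cauchy's stress theorem represents the flux through a surface as the normal trace of a field $\FF$. When $\FF$ is unbounded this trace may fail to be a measure, so a theory of fluxes has to select the bodies on which it operates. Two selections are in use. \v{S}ilhav\'y \cite{Sil91}, followed by \cite{DMM99,Sch07}, admits a set $U$ of finite perimeter if
\begin{equation}\label{eq:h}
\int_{\partial^*U}h\dd\HH<\infty,
\end{equation}
where $h$ is a \emph{precise majorant} of $\FF$ (Definition~\ref{def:h}). Chen, Irving and Torres \cite{CIT25}, building on \cite{Sil09}, admit an open set $U$ if
\begin{equation}\label{eq:m}
\liminf_{\eps\downarrow0}\frac1\eps\int_{U_\eps}|\FF|\dd x<\infty,\qquad U_\eps:=\{x\in U:\dist(x,\partial U)<\eps\}.
\end{equation}

The two conditions were first compared by Irving and Sharif \cite[Theorems 1.1 and 3.3]{IS26}. They assume that a set $S$ of locally finite $\HH$-measure, such as the topological boundary of a body, satisfies the \emph{uniform lower density condition} $\HH(S\cap B_r(z))\ge\gamma_0r^{n-1}$ for all $z\in S$ and $r<R_0$. They then prove that
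\begin{equation}\label{eq:IS}
\liminf_{\eps\downarrow0}\frac1{2\eps}\int_{B_\eps(S)}|\FF|\dd x\le\gamma\int_Sh\dd\HH\qquad\text{for all }\FF\in\LL^1(\R^n;\R^n),
\end{equation}
with $\gamma$ depending on $S$. Examples, one of them adapted from Kraft \cite{Kra16}, show that the hypothesis cannot simply be deleted.

Our aim is to find the exact geometric hypothesis and the exact constant. The hypothesis turns out to depend on the integrability of the field, and the constant on nothing at all.

\subsection{Main results}
We treat the one-sided averages in \eqref{eq:m} and the two-sided averages in \eqref{eq:IS} together, by considering pairs $(U,\Gamma)$ of two types.
\begin{enumerate}[label=(\Roman*)]
\item $U\subset\R^n$ is a nonempty bounded open set of finite perimeter, and $\Gamma=\partial^*U$.
\item $U=\R^n\setminus S$ and $\Gamma=S$, where $S$ is compact, $\HH(S)<\infty$, and $S$ contains a rectifiable set of positive $\HH$-measure.
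\end{enumerate}
We put $\theta=\frac12$ for type (I) and $\theta=1$ for type (II). In type (I) the set $\Gamma$ is always rectifiable. In type (II) we have $U_\eps=B_\eps(S)$ up to a null set. The boundary $S=\partial E$ of a bounded set of positive volume gives a pair of type (II) whenever $\HH(\partial E)<\infty$.

The relevant quantity is the volume of the part of $U_\eps$ near which there is little surface, namely
\begin{equation}\label{eq:T}
T(c,\eps):=\bigl\{x\in U_\eps:\HH(\Gamma\cap\overline B_{2\eps}(x))<c\,\eps^{n-1}\bigr\}.
\end{equation}
With $p'$ the conjugate exponent of $p$, we set
\[
\Lambda_p:=\inf_{c>0}\ \limsup_{\eps\downarrow0}\frac1\eps\|\one_{T(c,\eps)}\|_{\LL^{p'}(\R^n)}.
\]
We say that \emph{condition \DD{p} holds} if $\Lambda_p<\infty$ in the case $1\le p<\infty$, and if $\Lambda_\infty=0$ in the case $p=\infty$. For $1<p<\infty$ this means that $T(c,\eps)$ has volume $O(\eps^{p'})$ for some $c>0$.

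\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$, and let $(U,\Gamma)$ be of type (I) or (II) with $\Gamma$ rectifiable. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Condition \DD{p} holds.
\item For every $\FF\in\LL^1\cap\LL^p(\R^n;\R^n)$ and every precise majorant $h$ of $\FF$,
\begin{equation}\label{eq:sharp}
\liminf_{\eps\downarrow0}\frac1\eps\int_{U_\eps}|\FF|\dd x\le\int_\Gamma h\dd\HH.
\end{equation}
\item There is $\gamma<\infty$ such that \eqref{eq:sharp}, with the right-hand side multiplied by $\gamma$, holds for all divergence-free $\FF\in\LL^1\cap\LL^p$ and all their precise majorants.
\end{enumerate}
There is no such pair for which the constant $1$ in \eqref{eq:sharp} can be lowered. If $p<\infty$, these statements are also equivalent to the following.
\begin{enumerate}[label=(\alph*),start=4]
\item For divergence-free $\FF\in\LL^1\cap\LL^p$, the left-hand side of \eqref{eq:sharp} is finite whenever the right-hand side is finite for some precise majorant.
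\end{enumerate}
For $p<\infty$, the equivalence of (a), (c) and (d) does not require $\Gamma$ to be rectifiable.
\end{theorem}

Both endpoints are classical conditions. Condition \DD{1} is the uniform lower density bound at all points of $\partial U$ (Lemma~\ref{lem:D}). Hence the hypothesis of \cite{IS26} is necessary for $\LL^1$-fields on every surface of type (II), and on rectifiable surfaces \eqref{eq:IS} holds with the optimal constant $\gamma=\frac12$. For rectifiable $\Gamma$, condition \DD{\infty} says that the Minkowski content exists and has its expected value, $|U_\eps|/\eps\to2\theta\HH(\Gamma)$ (Proposition~\ref{prop:mink}). Sufficient conditions for this identity are given in \cite[Theorem 2.104]{AFP00} and \cite{ACV08}, and it also serves as the hypothesis for anisotropic contents in \cite{CLL14}.

For $p>1$ the theorem covers bodies to which \eqref{eq:IS} does not apply. For instance, every power cusp in $\R^3$ violates the lower density condition but satisfies \DD{2} (Example~\ref{ex:cusp}).

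Our second result shows that, for a suitable majorant, the inequality can be replaced by an identity between measures.

\begin{theorem}\label{thm:limit}
Let $\FF\in\LL^1(\R^n;\R^n)$ be a Borel field. There are an integrable Borel function $g\colon\R^n\to[0,\infty]$ and a sequence $\eps_k\downarrow0$, depending only on $\FF$, with the following property. Let $(U,\Gamma)$ be of type (I) or (II) with $\Gamma$ rectifiable and $\int_\Gamma g\dd\HH<\infty$. If \DD{p} holds for some $p$ with $\FF\in\LL^p$, then
\begin{equation}\label{eq:limit}
\frac1{\eps_k}|\FF|\,\mathcal L^n\mres U_{\eps_k}\ \wsto\ 2\theta\,|\FF|\,\HH\mres\Gamma.
\end{equation}
If $|\FF|\log^+|\FF|\in\LL^1$, then $g$ can be chosen so that \eqref{eq:limit} holds along every sequence $\eps_k\downarrow0$. This last assertion fails if $t\log t$ is replaced by any function of smaller growth, even for Lipschitz domains.
\end{theorem}

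The choice of $g$ follows the proof of Fuglede's lemma \cite{Fug57}. For bounded fields on Lipschitz domains, related limits of tubular averages are studied in \cite{CDIN24}. We also show that \eqref{eq:IS} fails for majorants in the more general sense considered in \cite[Remark 5.9]{IS26}, where the question was left open (Example~\ref{ex:general}).

The proof of \eqref{eq:IS} in \cite{IS26} uses a covering at one scale comparable to the mollification radius. We instead average over all smaller scales, with a weight that reproduces the mollifier exactly on a hyperplane. Points of low density are handled by contracting towards the boundary, an idea which goes back to Kneser \cite{Kne51}. For unrectifiable surfaces we do not determine the best constant, nor the exact criterion when $p=\infty$.

\textbf{Organization:} Section~\ref{sec:prelim} contains notation and elementary facts. The estimate \eqref{eq:sharp} is proved in Section~\ref{sec:suff}, and the necessity of \DD{p} in Section~\ref{sec:nec}. Section~\ref{sec:flux} contains the proof of \eqref{eq:limit} and the consequences for Cauchy fluxes. The optimality of $\LL\log\LL$ is shown in Appendix~\ref{sec:app}.

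\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\ge2$. We write $|A|$ for Lebesgue outer measure, $\omega_k$ for the volume of the unit ball of $\R^k$, and $B_r(A)$ for the open $r$-neighborhood of $A$. Rectifiable means countably $\HH$-rectifiable.

A \emph{pair} $(U,\Gamma)$ consists of an open set $U$ with $\partial U\neq\emptyset$ and a Borel set $\Gamma\subset\partial U$ such that $\mu:=\HH\mres\Gamma$ is locally finite. The sets $T(c,\eps)$ and condition \DD{p} are defined as above for any pair. For $x\in U$ we put $d(x)=\dist(x,\partial U)$ and choose a nearest point $\pi(x)\in\partial U$. For $f\ge0$ we write
\[
\mm_f(\eps):=\frac1\eps\int_{U_\eps}f\dd x.
\]

We use two standard facts on blow-ups \cite[Theorems 2.83 and 3.59]{AFP00}.
\begin{enumerate}[label=(B\arabic*)]
\item If $\Gamma$ is rectifiable, then for $\mu$-a.e.\ $z$ the measures $\mu_{z,r}:=r^{1-n}\mu(z+r\,\cdot)$ converge locally weakly$^*$ as $r\downarrow0$ to $\HH\mres P_z$, for a linear hyperplane $P_z$.
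\item In type (I), for every $z\in\Gamma$ the functions $\one_U(z+r\,\cdot)$ converge in $\LL^1_{\rm loc}$ to the indicator of a half-space bounded by $P_z$. In type (II) they equal $1$ almost everywhere.
\end{enumerate}

\subsection{The density conditions}
We first record the contraction argument, in the form in which we need it.

\begin{lemma}\label{lem:kneser}
Let $0<\eta<1$ and $\Psi_\eta(x)=\pi(x)+\eta(x-\pi(x))$. Then $\Psi_\eta$ maps $U_\eps$ into $U_{\eta\eps}$, and $|\Psi_\eta^{-1}(A)|\le\eta^{-n}|A|$ for every $A\subset\R^n$.
\end{lemma}

\begin{proof}
The point $\Psi_\eta(x)$ lies in $B_{d(x)}(x)\subset U$, at distance $\eta d(x)$ from $\pi(x)$. This gives the first claim. Adding the inequalities $|x-\pi(x)|^2\le|x-\pi(y)|^2$ and $|y-\pi(y)|^2\le|y-\pi(x)|^2$ gives $(x-y)\cdot(\pi(x)-\pi(y))\ge0$. Hence $|\Psi_\eta(x)-\Psi_\eta(y)|\ge\eta|x-y|$, so $\Psi_\eta$ has an $\eta^{-1}$-Lipschitz inverse on its range.
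\end{proof}

\begin{lemma}\label{lem:D}
The set $T(c,\eps)$ is open and increases with $c$, and \DD{p} implies \DD{q} for $p\le q\le\infty$. Condition \DD{1} holds if and only if there are $\gamma_0,R_0>0$ such that $\mu(B_r(z))\ge\gamma_0r^{n-1}$ for all $z\in\partial U$ and $r<R_0$.
\end{lemma}

\begin{proof}
Openness follows from the upper semicontinuity of $x\mapsto\mu(\overline B_{2\eps}(x))$. Consequently \DD{1} means that, for some $c>0$, the set $T(c,\eps)$ is empty for small $\eps$. The implications between the conditions are now immediate from the definition.

If the density bound holds, then $T(\gamma_0,\eps)=\emptyset$ for $\eps<R_0$, because $B_\eps(\pi(x))\subset B_{2\eps}(x)$ for $x\in U_\eps$. Conversely, if $T(c,\eps)=\emptyset$ and $z\in\partial U$, pick $x\in U\cap B_\eps(z)$. Then $\mu(B_{3\eps}(z))\ge\mu(\overline B_{2\eps}(x))\ge c\eps^{n-1}$.
\end{proof}

\begin{example}\label{ex:cusp}
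For a punctured ball, viewed as a pair of type (I), we have $|T(c,\eps)|=\omega_n\eps^n$ for small $c$ and $\eps$. So \DD{p} holds exactly when $p\ge\frac n{n-1}$.

Next let $n\ge3$, $\alpha>1$ and $U=\{0<x_n<1,\ |x'|<x_n^\alpha\}$. If $x\in U_\eps$ and $x_n\ge\eps^{1/\alpha}$, then near $\pi(x)$ the boundary is a uniformly Lipschitz graph at a scale comparable to $\eps$. Hence $x\notin T(c,\eps)$ when $c$ is small. If instead $x\in U$ and $x_n<(\kappa\eps)^{1/\alpha}$ with $\kappa<1$, then for small $\eps$ we have $d(x)<\eps$ and $\mu(\overline B_{2\eps}(x))\le C\kappa^{n-2}\eps^{n-1}$. Hence $x\in T(c,\eps)$ when $\kappa$ is small in terms of $c$. Thus $|T(c,\eps)|\simeq\eps^{n-1+1/\alpha}$ for each small $c$, and \DD{p} holds exactly when $p'\le n-1+\frac1\alpha$.
\end{example}

\subsection{Precise majorants}
We fix a standard mollifier $\rho$: it is smooth, non-negative, compactly supported, radial and non-increasing in $|x|$, with integral $1$. Put $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$. After a dilation, which only rescales the radii below, we may assume that $\{\rho>0\}=B_1$. By (B2), for pairs of type (I) or (II),
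\begin{equation}\label{eq:theta}
\one_U*\rho_\delta(z)\to\theta\quad\text{as }\delta\downarrow0,\text{ for every }z\in\Gamma.
\end{equation}

\begin{definition}[{\cite[Definition 2.1]{IS26}}]\label{def:h}
Let $\FF\in\LL^1(\R^n;\R^n)$. For each of the $2n$ functions $u=F_i^\pm$ put $u_k=u*\rho_{\delta_k}$, where $\delta_k\downarrow0$ is a common sequence such that $\|u_{k+1}-u_k\|_{\LL^1}\le2^{-k}$. Let $u^*=\lim_ku_k$ where the limit exists, and $u^*=0$ elsewhere. The associated \emph{precise majorant} is
\[
h=\sum_u\Bigl(u_1+\sum_{k\ge1}|u_{k+1}-u_k|+u^*\Bigr).
\]
\end{definition}

\begin{lemma}\label{lem:h}
Let $\FF\in\LL^1(\R^n;\R^n)$.
\begin{enumerate}[label=(\roman*)]
\item Let $h\in\LL^1(\mu)$ be a precise majorant along $(\delta_k)$, and $f=\sum_i|F_i|$. Then $f*\rho_{\delta_k}\le h$ and $2\lim_k\int f*\rho_{\delta_k}\dd\mu\le\int h\dd\mu$.
\item Suppose that $\delta_k\downarrow0$ and $F_i^\pm*\rho_{\delta_k}\to g_i^\pm$ in $\LL^1(\mu)$ for all $i$ and both signs. Then for each $\tau>0$ a subsequence defines a precise majorant with $\int h\dd\mu\le2\sum_i\int(g_i^++g_i^-)\dd\mu+\tau$.
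\end{enumerate}
\end{lemma}

\begin{proof}
(i) Where $h$ is finite, $u_k\to u^*$, and $u_1+\sum_k|u_{k+1}-u_k|$ bounds every $u_k$ as well as $u^*$. Thus $f*\rho_{\delta_k}\le h$ and $2\lim_kf*\rho_{\delta_k}\le h$ there. Now apply dominated convergence.

(ii) Choose a subsequence that satisfies the requirement of Definition~\ref{def:h} and $\sum_k\|u_k-g\|_{\LL^1(\mu)}\le\tau/(6n)$, for each $u=F_i^\pm$ with its limit $g=g_i^\pm$. Then $u^*=g$ holds $\mu$-a.e., and the term of $h$ belonging to $u$ has integral at most $2\int g\dd\mu+\tau/(2n)$.
\end{proof}

\section{The sharp Minkowski-type estimate}\label{sec:suff}

In this section we prove the positive part of Theorem~\ref{thm:main}. It holds for all pairs, including unbounded ones.

\begin{theorem}\label{thm:suff}
Let $(U,\Gamma)$ be a pair satisfying \DD{p}, and let $\FF\in\LL^1\cap\LL^p$ have precise majorant $h$. If $\Gamma$ is rectifiable, then \eqref{eq:sharp} holds. If $p<\infty$ and $\Gamma$ is arbitrary, then \eqref{eq:sharp} holds up to a finite factor independent of $\FF$ and $h$.
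\end{theorem}

Taking $p=1$ and the pair $(\R^n\setminus\overline S,S)$ recovers \eqref{eq:IS}.

To set up the averaging, let $\bar\rho(t)=\int_{\R^{n-1}}\rho(y',t)\dd y'$. This function is smooth and even, decreases strictly on $[0,1]$, and vanishes on $[1,\infty)$. Since $\int_0^1\bar\rho=\frac12$, the measure
\[
\mathrm d\lambda(s):=-2s\,\bar\rho\,'(s)\dd s
\]
is a probability measure on $(0,1)$, and it charges every subinterval. For $0<b<1$, Fubini's theorem gives
\begin{equation}\label{eq:layer}
\int_0^b\mm_f(s\delta)\dd\lambda(s)=2\int_{U_{b\delta}}f\,w_\delta\dd x,\qquad w_\delta(x):=\frac{\bar\rho(d(x)/\delta)-\bar\rho(b)}\delta.
\end{equation}

\begin{proposition}\label{prop:avg}
Let $(U,\Gamma)$ satisfy \DD{p} and let $0\le f\in\LL^1\cap\LL^p$. Suppose that $\delta_k\downarrow0$ and $\sup_kf*\rho_{\delta_k}\in\LL^1(\mu)$. If $\Gamma$ is rectifiable, then for every $0<b<1$,
\begin{equation}\label{eq:avg}
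\limsup_{k\to\infty}\int_0^b\mm_f(s\delta_k)\dd\lambda(s)\le2\limsup_{k\to\infty}\int f*\rho_{\delta_k}\dd\mu.
\end{equation}
If $p<\infty$ and $\Gamma$ is arbitrary, the same holds up to a finite factor independent of $f$ and $(\delta_k)$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ with $b+3\eta<1$ and $8\eta\|\bar\rho\,'\|_\infty\le\bar\rho(b)$. Let $c>0$; if $p<\infty$, choose it so that the upper limit in the definition of $\Lambda_p$ is finite. We will compare $w_\delta$ pointwise with $\rho_\delta*\mu$.

\smallskip\noindent\textbf{Step 1.} (The exceptional set): By Lemma~\ref{lem:kneser}, there is a Borel set $E_\delta\subset U_\delta$ that contains $U_\delta\cap\Psi_\eta^{-1}(T(c,\eta\delta))$ and satisfies $|E_\delta|\le\eta^{-n}|T(c,\eta\delta)|$. By H\"older's inequality,
\[
R(c):=\limsup_{\delta\downarrow0}\frac1\delta\int_{E_\delta}f\dd x\le\eta^{1-n}\limsup_{\delta\downarrow0}\ \|f\|_{\LL^p(U_\delta)}\frac{\|\one_{T(c,\eta\delta)}\|_{\LL^{p'}}}{\eta\delta}.
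\]
If $p<\infty$, then $R(c)=0$, because $U_\delta$ decreases to the empty set. If $p=\infty$, then $R(c)\to0$ as $c\downarrow0$.

\smallskip\noindent\textbf{Step 2.} (A rough comparison): Let $x\in U_{b\delta}\setminus E_\delta$. The point $\Psi_\eta(x)$ belongs to $U_{\eta\delta}\setminus T(c,\eta\delta)$ and lies within $\eta\delta$ of $\pi(x)$. Therefore
\begin{equation}\label{eq:mass}
\mu\bigl(B_{3\eta\delta}(\pi(x))\bigr)\ge c(\eta\delta)^{n-1},\qquad B_{3\eta\delta}(\pi(x))\subset B_{(b+3\eta)\delta}(x).
\end{equation}
As in \cite[Lemma 3.5]{IS26}, the positivity of $\rho$ now gives
\begin{equation}\label{eq:rough}
w_\delta(x)\le C_*\,\rho_\delta*\mu(x),\qquad C_*:=\frac{\bar\rho(0)}{c\,\eta^{n-1}\rho((b+3\eta)e_1)}.
\end{equation}
We have $\int f\,(\rho_\delta*\mu)\dd x=\int f*\rho_\delta\dd\mu$, and $w_\delta\le\bar\rho(0)/\delta$ on $E_\delta$. So \eqref{eq:layer}, \eqref{eq:rough} and Step 1 prove the last assertion, with the factor $C_*$.

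\smallskip\noindent\textbf{Step 3.} (Flat points): Assume now that $\Gamma$ is rectifiable. Let $K_\delta$ be the set of $z\in\R^n$ for which some affine hyperplane $P\ni z$ satisfies
\begin{gather}
\mu\bigl(\{y\in B_{2\delta}(z):\dist(y,P)>\eta\delta\}\bigr)\le\tfrac12c(\eta\delta)^{n-1},\label{eq:flat1}\\
\delta\,\rho_\delta*\mu(x)\ge\bar\rho\bigl(\dist(x,P)/\delta\bigr)-\tfrac12\bar\rho(b)\quad\text{for all }x\in B_\delta(z).\label{eq:flat2}
\end{gather}
Both conditions are closed in $(z,P)$, so $K_\delta$ is closed. If (B1) holds at $z$, then
\[
\delta\,\rho_\delta*\mu(z+\delta y)=\rho*\mu_{z,\delta}(y)\to\bar\rho(\dist(y,P_z)),
\]
and by equicontinuity the convergence is uniform for $y\in B_1$. Condition \eqref{eq:flat1} with $P=z+P_z$ also follows from (B1) for small $\delta$. Hence $\mu$-a.e.\ $z$ belongs to $K_\delta$ for all sufficiently small $\delta$.

Let $x\in U_{b\delta}\setminus E_\delta$, and suppose that $B_\delta(x)$ contains a point $z\in K_\delta$, with hyperplane $P$. The ball $B_{3\eta\delta}(\pi(x))$ lies in $B_{2\delta}(z)$. By \eqref{eq:mass} and \eqref{eq:flat1}, it contains a point within $\eta\delta$ of $P$. Thus $\dist(x,P)\le d(x)+4\eta\delta$. By \eqref{eq:flat2} and the choice of $\eta$,
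\[
\delta\,\rho_\delta*\mu(x)\ge\bar\rho\bigl(d(x)/\delta+4\eta\bigr)-\tfrac12\bar\rho(b)\ge\delta\,w_\delta(x).
\]

\smallskip\noindent\textbf{Step 4.} (Conclusion): If $B_\delta(x)$ does not meet $K_\delta$, then we may replace $\mu$ by $\mu\mres(\R^n\setminus K_\delta)$ in \eqref{eq:rough}. So at every point of $U_{b\delta}$,
\[
w_\delta\le\rho_\delta*\mu+C_*\,\rho_\delta*\bigl(\mu\mres(\R^n\setminus K_\delta)\bigr)+\frac{\bar\rho(0)}\delta\one_{E_\delta}.
\]
Integrating against $f$ and using \eqref{eq:layer}, we obtain
\[
\frac12\int_0^b\mm_f(s\delta)\dd\lambda(s)\le\int f*\rho_\delta\dd\mu+C_*\int_{\R^n\setminus K_\delta}f*\rho_\delta\dd\mu+\frac{\bar\rho(0)}\delta\int_{E_\delta}f\dd x.
\]
Along $\delta=\delta_k$ the second term on the right tends to zero, by dominated convergence. This proves \eqref{eq:avg} up to the additive error $2\bar\rho(0)R(c)$. By Step 1, the error vanishes if $p<\infty$, and it is removed by letting $c\downarrow0$ if $p=\infty$.
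\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
We may assume that $h\in\LL^1(\mu)$. Apply Proposition~\ref{prop:avg} to $f=\sum_i|F_i|\ge|\FF|$. In the rectifiable case, Fatou's lemma and Lemma~\ref{lem:h}(i) give
\[
\lambda((0,b))\,\liminf_{\eps\downarrow0}\mm_{|\FF|}(\eps)\le\int h\dd\mu,
\]
and we let $b\uparrow1$. In the general case we take $b=\frac12$.
\end{proof}

We next identify \DD{\infty}. Let $(U,\Gamma)$ be of type (I) or (II), fix $0<c\le\omega_{n-1}$, and put $G_\eps=U_\eps\setminus T(c,\eps)$. For $\psi\in\LL^1(G_\eps)$, Fubini's theorem gives
\begin{equation}\label{eq:fub}
\frac1\eps\int_{G_\eps}\psi\dd x=\int\biggl(\frac1\eps\int_{G_\eps\cap\overline B_{2\eps}(z)}\frac{\psi(x)}{\mu(\overline B_{2\eps}(x))}\dd x\biggr)\dd\mu(z).
\end{equation}
Let $a_\eps(z)$ denote the expression in parentheses for $\psi\equiv1$. Then $0\le a_\eps\le2^n\omega_n/c$.

\begin{proposition}\label{prop:mink}
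Let $(U,\Gamma)$ be of type (I) or (II) with $\Gamma$ rectifiable, and put $A=2\theta\HH(\Gamma)$. Then $\liminf_{\eps\downarrow0}|U_\eps|/\eps\ge A$, and \DD{\infty} holds if and only if $|U_\eps|/\eps\to A$. In that case $|T(c,\eps)|=o(\eps)$ and $a_\eps\to2\theta$ in $\LL^1(\mu)$, for every $0<c\le\omega_{n-1}$.
\end{proposition}

\begin{proof}
Let $z\in\Gamma$ satisfy (B1). Changing variables,
\[
a_\eps(z)=\int_{B_2}\frac{\one_{G_\eps}(z+\eps y)}{\mu_{z,\eps}(\overline B_2(y))}\dd y.
\]
Suppose that $t:=\dist(y,P_z)<1$. Then $\mu_{z,\eps}(B_1(y))>0$ for small $\eps$, and $\mu_{z,\eps}(\overline B_2(y))\to\omega_{n-1}(4-t^2)^{(n-1)/2}>c$. Hence, for small $\eps$, the point $z+\eps y$ lies in $G_\eps$ whenever it lies in $U$. The limit just computed is the area of the slice of $B_2$ at distance $t$ from $P_z$. By (B2) and Fatou's lemma, $\liminf_{\eps\downarrow0}a_\eps(z)\ge2\theta$. By \eqref{eq:fub} it follows that $\liminf|G_\eps|/\eps\ge A$, which gives the first claim.

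If $|U_\eps|/\eps\to A$, we deduce that $|T(c,\eps)|=o(\eps)$, so \DD{\infty} holds. We also get $\int a_\eps\dd\mu\to A$. Since $\int(2\theta-a_\eps)^+\dd\mu\to0$, this implies $a_\eps\to2\theta$ in $\LL^1(\mu)$.

Conversely, assume \DD{\infty}, and suppose that $|U_{\eps_k}|\ge(A+2\beta)\eps_k$ for some $\beta>0$ and $\eps_k\downarrow0$. Put $\delta_k=2\eps_k$ and $f=\one_{U_1}$. Since $|U_\eps|$ is monotone in $\eps$, there is $s_1\in(\frac12,1)$ such that $\mm_f(s\delta_k)\ge A+\beta$ for $s\in[\frac12,s_1]$ and large $k$. By \eqref{eq:theta}, the right-hand side of \eqref{eq:avg} equals $A$. Fatou's lemma and the first claim then give
\[
A\,\lambda((0,b))+\beta\,\lambda([\tfrac12,s_1])\le A\qquad\text{for }s_1<b<1.
\]
Letting $b\uparrow1$ yields a contradiction.
\end{proof}

\section{Necessity of the density conditions}\label{sec:nec}

We now show that the estimate breaks down on every pair of type (I) or (II) which violates \DD{p}.

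\begin{theorem}\label{thm:nec}
Let $(U,\Gamma)$ be of type (I) or (II), and suppose that \DD{p} fails. For every $\tau>0$ there is $\FF\in\LL^1\cap\LL^p(\R^n;\R^n)$, with $\dv\FF=0$ in $\R^n$, which has a precise majorant $h$ such that $\int_\Gamma h\dd\HH\le\tau$. Moreover, $\liminf_{\eps\downarrow0}\mm_{|\FF|}(\eps)$ is infinite if $p<\infty$, and is at least $1$ if $p=\infty$.
\end{theorem}

The averages must be large at all small scales, while the mollifications are small along a sequence $\delta_k$. At scales close to $\delta_k$ we place mass where $\Gamma$ is thin. At the remaining scales we place it near a regular piece of $\Gamma$. We first do this with a scalar function.

\begin{lemma}\label{lem:scalar}
Under the hypotheses of Theorem~\ref{thm:nec} there are $c_1,C_1>0$ with the following property. For every $0<\tau<\frac12$ there are $0\le f\in\LL^1\cap\LL^p$, vanishing outside $U$, and $\delta_k\downarrow0$ such that
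\[
f*\rho_{\delta_k}\to f_\infty\ \text{ in }\LL^1(\mu),\qquad\int f_\infty\dd\mu\le C_1\tau.
\]
Moreover, $\liminf_{\eps\downarrow0}\mm_f(\eps)$ is infinite if $p<\infty$, and is at least $c_1$ if $p=\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} (A regular piece): Up to a null set, a rectifiable set is covered by countably many $\mathrm C^1$ hypersurfaces \cite[3.2.29]{Fed69}. So there is a compact set $K\subset\Gamma$ with $\mu(K)>0$ which lies in a rotated graph of a $\mathrm C^1$ function with bounded gradient. Put $d_K=\dist(\cdot,K)$. There are $c_0,C_0>0$ and $t_0\in(0,1)$ such that, for $t\le t_0$ and all $x$ and $r$,
\begin{equation}\label{eq:K}
|B_t(K)\cap B_r(x)|\le C_0tr^{n-1},\qquad c_0t\le|U\cap B_t(K)|\le|B_t(K)|\le C_0t.
\end{equation}
The upper bounds follow by slicing in the direction of the graph. For the lower bound, note that
\[
\int_K|U\cap B_t(z)|\dd\mu(z)=\int_{U\cap B_t(K)}\mu(K\cap B_t(x))\dd x\le Ct^{n-1}|U\cap B_t(K)|.
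\]
By (B2), the left-hand side is asymptotic to $\theta\omega_n\mu(K)t^n$. We put $L=4C_0/c_0\ge4$.

\smallskip\noindent\textbf{Step 2.} (Construction): If $p<\infty$, set
\[
M_k=k,\qquad\eta_k=\tau k^{-2},\qquad A_k=2^{k+1}M_k\eta_k^{-n}.
\]
If $p=\infty$, set $M_k=1$ and $\eta_k=\tau$, and let $A_k=\beta$ for a fixed $\beta\in(0,\Lambda_\infty)$. Since \DD{p} fails, for each $k$ there are arbitrarily small $\delta_k$ with
\begin{equation}\label{eq:fail}
\|\one_{T(k^{-2},\delta_k)}\|_{\LL^{p'}}\ge A_k\delta_k.
\end{equation}
The map $\Psi_{\eta_k}$ moves points of $U_{\delta_k}$ by less than $\delta_k$. Hence it maps $T(k^{-2},\delta_k)$ into the open set
\[
O_k=\bigl\{y\in U_{\eta_k\delta_k}:\mu(\overline B_{\delta_k}(y))<k^{-2}\delta_k^{n-1}\bigr\}.
\]
By Lemma~\ref{lem:kneser}, there is a compact set $W_k\subset O_k$ with $|W_k|\ge\frac12\eta_k^n|T(k^{-2},\delta_k)|>0$.

We choose $\delta_k\le t_0$ and $W_k$ inductively, so that \eqref{eq:fail} holds and
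\begin{gather}
M_k\,\mu(B_{2\delta_k}(K)\setminus K)\le2^{-k}\tau,\label{eq:small1}\\
\delta_{k+1}<\dist(W_k,\partial U),\qquad L\delta_{k+1}<\eta_k\delta_k,\qquad M_{k+1}\delta_{k+1}\le2^{-k}\delta_k^n.\label{eq:small2}
\end{gather}
Let $\zeta_k$ be the continuous function which equals $1$ on $[2\delta_{k+1},\eta_k\delta_k]$, vanishes outside $[\delta_{k+1},2\eta_k\delta_k]$, and is affine on the two remaining intervals. Define
\[
u_k=\frac{M_k\delta_k}{|W_k|}\one_{W_k},\qquad v_k=M_k\one_U\,\zeta_k(d_K),\qquad f=\sum_{k\ge1}(u_k+v_k).
\]
By \eqref{eq:fail} and \eqref{eq:K},
\[
\|u_k\|_{\LL^p}\le\frac{2M_k}{\eta_k^nA_k},\qquad\|v_k\|_{\LL^p}\le M_k(C_0\delta_k)^{1/p},\qquad\|u_k+v_k\|_{\LL^1}\le(1+C_0)M_k\delta_k.
\]
Hence $f\in\LL^1$, and $f\in\LL^p$ if $p<\infty$. If $p=\infty$, then $f$ is bounded, because the $u_k$ have disjoint supports and so do the $v_k$.

\smallskip\noindent\textbf{Step 3.} (The averages): If $\eta_k\delta_k\le\eps\le L\delta_k$, then $W_k\subset U_\eps$, so $\mm_f(\eps)\ge M_k/L$. If $L\delta_{k+1}\le\eps\le\eta_k\delta_k$, then \eqref{eq:K} gives
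\[
\int_{U_\eps}v_k\dd x\ge M_k(c_0\eps-2C_0\delta_{k+1})\ge\tfrac12c_0M_k\eps.
\]
These intervals cover all small $\eps$. This proves the claim on $\mm_f$, with $c_1=\min\{1/L,c_0/2\}$.

\smallskip\noindent\textbf{Step 4.} (The mollifications): By \eqref{eq:small2}, the terms of index $j>k$ contribute at most
\[
C\delta_k^{-n}\sum_{j>k}M_j\delta_j\le C2^{1-k}
\]
to $f*\rho_{\delta_k}$, uniformly on $\R^n$. For $j<k$ the function $u_j*\rho_{\delta_k}$ vanishes on $\partial U$. By the definition of $O_k$,
\[
\int u_k*\rho_{\delta_k}\dd\mu=\int u_k\,(\rho_{\delta_k}*\mu)\dd x\le\|\rho\|_\infty M_kk^{-2}\to0.
\]
It remains to consider $V_k=\sum_{j\le k}v_j*\rho_{\delta_k}$.

On $\Gamma\setminus K$ we have $V_k\le\sum_jM_j\one_{B_{2\delta_j}(K)}$. By \eqref{eq:small1}, this bound has integral at most $\tau$ over $\Gamma\setminus K$. Near a point $z\notin K$, only finitely many of the continuous functions $\zeta_j(d_K)$ are nonzero. So \eqref{eq:theta} shows that $V_k(z)\to\theta\sum_jM_j\zeta_j(d_K(z))$ for $z\in\Gamma\setminus K$. Therefore $V_k$ converges in $\LL^1(\mu\mres(\Gamma\setminus K))$, to a function with integral at most $\tau$.

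On $K$ only the term $j=k$ is nonzero, and \eqref{eq:K} gives
\[
0\le V_k\le2C_0\|\rho\|_\infty M_k\eta_k\qquad\text{on }K.
\]
If $p<\infty$, this tends to zero. If $p=\infty$, it is at most $C\tau$, and we only need to check that $V_k$ converges $\mu$-a.e.\ on $K$.

Let $z$ be a point of density one of $K$ within the graph. Then $d_K(z+\delta y)/\delta$ converges to the distance from $y$ to the tangent hyperplane. Since $\eta_k=\tau$ and $\delta_{k+1}/\delta_k\to0$, the functions $\zeta_k(\delta_k\,\cdot)$ converge locally uniformly on $(0,\infty)$. Hence $\zeta_k(d_K(z+\delta_ky))$ converges for a.e.\ $y$. Together with (B2), this shows that
\[
V_k(z)=\int\rho(y)\,\one_U(z+\delta_ky)\,\zeta_k(d_K(z+\delta_ky))\dd y
\]
converges.
\end{proof}

Filling $U$ with small vortices turns a scalar function into a divergence-free field.

\begin{lemma}\label{lem:vortex}
There is $\alpha=\alpha(n)\in(0,1)$ with the following property. Let $0\le f\in\LL^1\cap\LL^p$ vanish outside $U$. Then there is a divergence-free field $\FF=(F_1,F_2,0,\dots,0)\in\LL^1\cap\LL^p(\R^n;\R^n)$ such that, for all $\eps,\delta>0$ and $i=1,2$,
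\[
\mm_{|\FF|}(2\eps)\ge\tfrac12\mm_f(\eps),\qquad\sup_{\partial U}\bigl|(F_i^\pm-\alpha f)*\rho_\delta\bigr|\le2\|\nabla\rho\|_\infty\|f\|_{\LL^1}\,\delta.
\]
\end{lemma}

\begin{proof}
Let $\mathbf V(y)=(y_1^2+y_2^2)^{-1/2}(-y_2,y_1,0,\dots,0)$. The four functions $V_1^\pm,V_2^\pm$ have the same mean $\alpha$ on every ball $B$ centered at the origin. The field $\one_B\mathbf V$ is divergence-free in $\R^n$. Indeed, $\mathbf V\cdot\nabla\phi$ is the arclength derivative of $\phi$ along circles which fill $B$, so its integral over $B$ is zero.

By Vitali's theorem, almost all of $U$ is covered by disjoint closed balls $B^j\subset U$ with diameter at most $\min\{d_j,d_j^{n+2}\}$, where $d_j=\dist(B^j,\partial U)$. Let $x_j$ be the center of $B^j$ and $f_j$ the mean of $f$ on $B^j$. Put
\[
\FF=\sum_jf_j\one_{B^j}\mathbf V(\cdot-x_j).
\]
This field is divergence-free, and it lies in $\LL^1\cap\LL^p$ by Jensen's inequality. We have $\int_{B^j}|\FF|=\int_{B^j}f$, and any $B^j$ meeting $U_\eps$ lies in $U_{2\eps}$. This gives the first estimate.

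The function $F_i^\pm-\alpha f$ has mean zero on each $B^j$, and its $\LL^1$-norm is at most $2\|f\|_{\LL^1}$. For $z\in\partial U$, only balls with $d_j<\delta$ contribute to its mollification at $z$. On such a ball, $\rho_\delta(z-\cdot)$ oscillates by at most $\|\nabla\rho\|_\infty\delta^{-n-1}\delta^{n+2}$. This gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Apply Lemma~\ref{lem:vortex} to $2f/c_1$, with $f$ from Lemma~\ref{lem:scalar}. The resulting field has the required averages. Moreover, $F_i^\pm*\rho_{\delta_k}\to2\alpha f_\infty/c_1$ in $\LL^1(\mu)$ for $i=1,2$. Lemma~\ref{lem:h}(ii) provides a precise majorant with $\int h\dd\mu\le C\tau$, where $C$ does not depend on $\tau$. Since $\tau$ is arbitrarily small, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:suff} shows that (a) implies (b). For $p<\infty$ it also shows that (a) implies (c) without rectifiability. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are trivial. By Theorem~\ref{thm:nec}, (c) implies (a), and so does (d) when $p<\infty$.

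To see that the constant is optimal, take $\FF=\one_{U_1}e_1$. By Proposition~\ref{prop:mink}, the left-hand side of \eqref{eq:sharp} is at least $2\theta\HH(\Gamma)>0$. By \eqref{eq:theta} and Lemma~\ref{lem:h}(ii), for each $\tau>0$ there is a precise majorant with $\int_\Gamma h\dd\HH\le2\theta\HH(\Gamma)+\tau$.
\end{proof}

\section{Applications to Cauchy fluxes}\label{sec:flux}

\subsection{The limiting measure}
In the theory of \cite{CIT25}, the flux associated with $\FF$ through a part of $\partial U$ is bounded by any weak$^*$ limit point $m_U^{n-1}$ of the measures $\eps^{-1}|\FF|\,\mathcal L^n\mres U_\eps$. Under the uniform lower density condition, and assuming $\HH(\partial U\setminus\partial^*U)=0$, it is shown in \cite[Theorem 5.7]{IS26} that some limit point is at most $Ch\,\HH\mres\partial U$.

Theorem~\ref{thm:limit} computes this measure. Let $U$ be a bounded open set of finite perimeter which satisfies \DD{p} and is $g$-admissible in the sense of \eqref{eq:h}, and let $\FF\in\LL^1\cap\LL^p$. Then $U$ satisfies \eqref{eq:m}, and one limit point is
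\[
m_U^{n-1}=|\FF|\,\HH\mres\partial^*U.
\]
If $\FF\in\LL\log\LL$, and in particular if $p>1$, it is the only limit point. On these bodies the flux bound of \cite{CIT25} therefore reduces to a surface integral, as in \cite{DMM99}, with no loss of constant.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Define the Borel functions
\[
\Omega_r(z)=\frac1{|B_r|}\int_{B_r(z)}|\FF(y)-\FF(z)|\dd y.
\]
By the continuity of translations, $\|\Omega_r\|_{\LL^1}\to0$ as $r\downarrow0$. Choose $\eps_k\downarrow0$ such that $g:=|\FF|+\sum_k\Omega_{2\eps_k}$ is integrable. Then $\int g\dd\mu<\infty$ implies
\begin{equation}\label{eq:osc}
\FF\in\LL^1(\mu),\qquad\int\Omega_{2\eps_k}\dd\mu\to0.
\end{equation}

If $|\FF|\log^+|\FF|\in\LL^1$, then the Hardy--Littlewood maximal function $M\FF$ is locally integrable \cite[Chapter I, \S5.2]{Ste70}. In this case we take instead $g=\chi\,(|\FF|+M\FF)$, where $\chi>0$ is continuous and decays fast enough to make $g$ integrable. We also set $g=\infty$ on a Borel null set containing all points where $\Omega_r\not\to0$. Since $\Gamma$ is bounded and $\Omega_r\le|\FF|+M\FF$, dominated convergence gives \eqref{eq:osc} for every sequence $\eps_k\downarrow0$.

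It remains to deduce \eqref{eq:limit} from \eqref{eq:osc}. By Lemma~\ref{lem:D}, condition \DD{\infty} holds, so Proposition~\ref{prop:mink} applies. For a sufficiently small $c\le\omega_{n-1}$ we have
\[
\frac1\eps\int_{T(c,\eps)}|\FF|\dd x\le\|\FF\|_{\LL^p(U_\eps)}\,\frac1\eps\|\one_{T(c,\eps)}\|_{\LL^{p'}}\to0.
\]
Indeed, for $p<\infty$ the first factor tends to zero and the second is bounded. For $p=\infty$ the second factor tends to zero by Proposition~\ref{prop:mink}.

Let $\phi\in\mathrm C_{\rm c}(\R^n)$ have modulus of continuity $\varpi$. Applying \eqref{eq:fub} to $\psi=\phi|\FF|$, we find
\[
\biggl|\frac1\eps\int_{G_\eps}\phi|\FF|\dd x-\int\phi|\FF|\,a_\eps\dd\mu\biggr|\le\frac{2^n\omega_n}c\int\bigl(\|\phi\|_\infty\Omega_{2\eps}+\varpi(2\eps)|\FF|\bigr)\dd\mu.
\]
By \eqref{eq:osc}, the right-hand side tends to zero along $\eps_k$. The functions $a_\eps$ are uniformly bounded and converge to $2\theta$ in $\LL^1(\mu)$, so $\int\phi|\FF|a_\eps\dd\mu\to2\theta\int\phi|\FF|\dd\mu$. This proves \eqref{eq:limit}. The last assertion of the theorem is Proposition~\ref{prop:llogl}.
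\end{proof}

\subsection{General majorants}
The trace theorem of \cite{Sch07} uses only an integrable $h$ and approximations $\FF_k$ such that $|\FF_k|\le h$, and $\FF_k\to\FF$ wherever $h$ is finite. In \cite[Remark 5.9]{IS26} it is asked whether the comparison holds for such majorants. It does not, even for a box.

\begin{example}\label{ex:general}
On $Q=(-1,1)^n$ let
\[
\FF(x)=\operatorname{sgn}(x_n)\log(1/|x_n|)\,e_1,
\]
with $\FF=0$ where $x_n=0$ and outside $Q$. This field is divergence-free in $Q$ and lies in $\LL^p$ for every $p<\infty$. Choose $\FF_k=\FF*\rho_{\delta_k}$ with $\sum_k\|\FF_{k+1}-\FF_k\|_{\LL^1}<\infty$, and put $h=\sup_k|\FF_k|\in\LL^1$.

Since $\FF$ is odd in $x_n$, we have $h=0$ on $\{x_n=0\}$, and $\FF_k\to\FF$ at every point of $Q$. By Fubini's theorem, the box $U=(-a,a)^{n-1}\times(0,a)$ satisfies $\int_{\partial U}h\dd\HH<\infty$ for a.e.\ $a\in(0,1)$. However,
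\[
\mm_{|\FF|}(\eps)\ge(2a)^{n-1}\log(1/\eps)\to\infty.
\]
\end{example}

\begin{remark}
Cancellation in the mollifications is the only obstruction. Suppose that \DD{p} holds for some $p<\infty$ and that $\FF\in\LL^1\cap\LL^p$. By Proposition~\ref{prop:avg} with $f=|\FF|$, condition \eqref{eq:m} holds as soon as some function in $\LL^1(\mu)$ dominates $|\FF|*\rho_{\delta_k}$ along a sequence $\delta_k\downarrow0$.
\end{remark}

\appendix
\section{Optimality of the class \texorpdfstring{$\LL\log\LL$}{L log L}}\label{sec:app}

Below $\LL\log\LL$, no choice of majorant controls the upper limit of the averages. The construction exploits the non-integrability of the maximal function outside this class, as in Stein \cite{Ste69}.

\begin{proposition}\label{prop:llogl}
Let $\Phi\colon[0,\infty)\to[0,\infty)$ be Borel, with $\Phi(0)=0$ and $\liminf_{t\to\infty}\Phi(t)/(t\log t)=0$. There is an integrable field $\FF$, divergence-free in $Q=(0,1)^n$, such that $\int\Phi(|\FF|)\dd x<\infty$ and the following holds. For every integrable Borel function $g\ge0$ there is a Lipschitz domain $U\Subset Q$ with
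\[
\int_{\partial U}g\dd\HH<\infty\qquad\text{and}\qquad\limsup_{\eps\downarrow0}\mm_{|\FF|}(\eps)=\infty.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} (The field): Choose $b_j\ge\exp(4^j)$ with $\Phi(b_j)\le4^{-j}b_j\log b_j$. Put $m_j=2^j/\log b_j\le2^{-j}$ and $\ell_j=m_j/b_j$. Let $(q_j)$ enumerate $\mathbb Q\cap(0,1)$, and define
\[
f=\sup_jb_j\one_{(q_j-\ell_j,q_j)},\qquad\FF=\one_Q\,f(x_n)\,e_1.
\]
Almost every point lies in only finitely many of these intervals. Hence $\int f\le\sum_jm_j\le1$ and $\int\Phi(f)\le\sum_j\Phi(b_j)\ell_j\le1$.

Given $g$, let $G(t)=\int_{\R^{n-1}}g(x',t)\dd x'$. We claim that for every open interval $I\subset(0,1)$ and all $A,\tau>0$ there are $t\in I$ and $\eps\in(0,\tau)$ with
\begin{equation}\label{eq:claim}
\frac1\eps\int_{t-\eps}^tf>A\,(1+G(t)).
\end{equation}
Suppose not. For infinitely many $j$ we have $(q_j,q_j+\sqrt{\ell_j})\subset I$ and $\ell_j+\sqrt{\ell_j}<\tau$. Take $\eps=t-q_j+\ell_j$ and integrate over $t$ in this interval. This gives
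\[
2^{j-1}\le m_j\log(1+\ell_j^{-1/2})\le A(1+\|G\|_{\LL^1}),
\]
which is false for large $j$.

\smallskip\noindent\textbf{Step 2.} (The domain): By Fubini's theorem there is a box $R=R'\times(a,t_0)\Subset Q$ with $\int_{\partial R}g\dd\HH<\infty$. Choose disjoint $(n-1)$-dimensional balls $B'_{3r_k}(y_k)$, $k\ge1$, inside a compact subset of $R'$. Choose $0<\tau_k<\min\{r_k,t_0-a,(1-t_0)/2\}$ such that $\int_{t_0}^{t_0+\tau_k}G\le2^{-k}r_k^{n-1}$.

Apply \eqref{eq:claim} with $I=(t_0,t_0+\tau_k)$ and $\tau=\tau_k$ to obtain $t_k$ and $\eps_k$. Define $s_k>0$ by
\begin{equation}\label{eq:sk}
\omega_{n-1}s_k^{n-1}\,\frac1{\eps_k}\int_{t_k-\eps_k}^{t_k}f=k.
\end{equation}
By taking $A$ large, we ensure that $s_k<r_k$ and $\omega_{n-1}s_k^{n-1}G(t_k)\le2^{-k}r_k^{n-1}$.

For $y\in\R^{n-1}$ consider the $1$-Lipschitz function
\[
\varphi_{k,y}(x')=\min\bigl\{t_k-t_0,\ (t_k-t_0+s_k-|x'-y|)^+\bigr\}.
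\]
Let $\Sigma_{k,y}$ be the graph of $t_0+\varphi_{k,y}$ over $\{\varphi_{k,y}>0\}$. It consists of a flat disc at height $t_k$ and a piece of a cone. Hence
\begin{align*}
\int_{\R^{n-1}}\int_{\Sigma_{k,y}}g\dd\HH\dd y&=\int_{\Sigma_{k,0}}G(x_n)\dd\HH\\
&\le\omega_{n-1}s_k^{n-1}G(t_k)+C_n\int_{t_0}^{t_k}G\le C2^{-k}r_k^{n-1}.
\end{align*}
So there is $z_k\in B'_{r_k}(y_k)$ with $\int_{\Sigma_{k,z_k}}g\dd\HH\le C2^{-k}$.

The functions $\varphi_{k,z_k}$ have disjoint supports, so $\varphi=\sup_k\varphi_{k,z_k}$ is $1$-Lipschitz and compactly supported in $R'$. Then
\[
U=\{x'\in R',\ a<x_n<t_0+\varphi(x')\}
\]
is a Lipschitz domain with $U\Subset Q$. Its boundary lies in $\partial R\cup\bigcup_k\Sigma_{k,z_k}$, so $\int_{\partial U}g\dd\HH<\infty$. Finally, $U_{\eps_k}$ contains the cylinder $B'_{s_k}(z_k)\times(t_k-\eps_k,t_k)$. By \eqref{eq:sk} we get $\mm_{|\FF|}(\eps_k)\ge k$, while $\eps_k<r_k\to0$.
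\end{proof}

\end{document}
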